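\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\we}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\pU}{\partial_U}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Condensates, Goldstone Mode and K\"ahler Potential\\ on the Baryonic Branch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the two-derivative effective theory of the Goldstone multiplet on the entire baryonic branch of the cascading $SU((k+1)M)\times SU(kM)$ gauge theory, in the supergravity approximation. The gauge field on the Euclidean D5-brane that measures the baryon condensate is expressed algebraically through the background, and the finite part of its action is shown to be a Dirichlet integral. We prove that the logarithm of the condensate is an analytic, strictly increasing function of the supergravity modulus $U$ that takes all real values, and find its large $U$ behavior with error bounds. We then construct the pseudoscalar Goldstone mode for every $U$. Its norm, and the phase shift it induces through the Chern-Simons action, both equal the $U$-derivative of the Dirac-Born-Infeld action. This shows that the baryon number is independent of $U$, a test left open by Benna, Dymarsky and Klebanov, and gives the K\"ahler potential exactly in $U$. The decay constant has its unique minimum at the Klebanov-Strassler point.
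\end{abstract}

\newpage

\section{Introduction}

The cascading $SU((k+1)M)\times SU(kM)$ gauge theory of branes on the conifold \cite{KS} has vacua in which two baryon operators condense and break the $U(1)_B$ symmetry \cite{KS,Aharony,GHK,DKS},
\be
\la\cA\ra= i\zeta\Lambda^{2M}\ ,\qquad \la\cB\ra= i\zeta^{-1}\Lambda^{2M}\ .
\ee
The circle $|\zeta|=1$ is dual to the Klebanov-Strassler (KS) solution. The Goldstone boson and its scalar partner were found on that background by Gubser, Herzog and Klebanov \cite{GHK}. The other vacua are dual to the solutions of Butti et al.\ \cite{Butti}. These are labelled by a real parameter $U$, proportional to the expectation value of the dimension two operator in the baryon current multiplet \cite{DKS}.

The relation between $U$ and $\zeta$ was studied by Benna, Dymarsky and Klebanov \cite{BDK}. Building on \cite{Aharony} and on a suggestion of Witten, they identified the condensates with $e^{-S}$, where $S$ is the action of a Euclidean D5-brane that fills the six internal directions. They reduced the gauge field to a cubic equation containing an unevaluated integral, and showed that $\la\cA\ra\la\cB\ra$ is constant. For $\log|\zeta|$ they obtained an integral whose sign is not manifest. They expanded it to first order in $U$ and otherwise computed it numerically. They could analyze the phase of $\zeta$ only at $U=0$, because the Goldstone mode was unknown elsewhere, and they proposed the $U$-independence of the baryon number as a further test.

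The backgrounds are better understood today. Maldacena and Martelli \cite{MM} related them to a simpler fivebrane solution and described them at large $U$ by matched asymptotics. Foscolo and Garcia-Fernandez \cite{FGF} proved that the fivebrane solutions exist, and report an independent proof by Podest\`a and Raffero. For the baryonic vacua of conformal theories, whose duals are conformally Calabi-Yau, Goldstone modes and effective actions were obtained in \cite{KMRW,MZ}. For compact flux vacua, Martucci \cite{Martucci}, building on \cite{KM}, argued from four-dimensional supersymmetry that Euclidean brane actions are chiral fields and that the K\"ahler potential is determined by the warped volume. That picture guides our ansatz in section 4. To our knowledge, neither the Goldstone mode nor the moduli space metric has been obtained for the cascading theory at $U\neq0$.

In this paper we obtain both. Let $t$ be the radial coordinate and define
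\be
Q=t\coth t-1\ ,\qquad \tau=\int_0^t\sinh^2t'\,dt'\ ,\qquad u=U/4\ .
\ee
A dot denotes $d/d\tau$. The background is encoded in the solution of
\be\label{ode}
\ddot z=-\frac{u^2}{3}\,Q^2z^{-5/3}\ ,\qquad z(0)=0\ ,\qquad \dot z(\infty)=1\ .
\ee
We will show that
\be\label{main}
\log|\zeta|=\cN\,\Sigma(U)\ ,\qquad
\Sigma=\frac{1}{12u^3}\int_0^\infty(\dot z-1)^2\,d\tau\ ,\qquad \cN=\frac{g_s^2M^3}{4\pi^2}\ ,
\ee
and that $\Sigma$ is an analytic diffeomorphism of the real line. Write $\Sigma_U=d\Sigma/dU$. From the explicit Goldstone mode we find the decay constant and the K\"ahler potential,
\be\label{main2}
f_a^2=\frac{\mu^2}{2\cN^2\Sigma_U}\ ,\qquad
K=\mu^2\int_0^U U\,d\Sigma=8\mu^2\int_0^\infty(h_0-h)\,d\tau\ .
\ee
Here $h$ is the warp factor, $h_0$ is its KS value, and the mass scale $\mu$ is given in (\ref{mu}).

We work in classical supergravity with a probe D5-brane, so $g_sM\to\infty$ is taken before any limit in $U$. We adopt from \cite{BDK} the identification of the condensates with $e^{-S}$. Like the background itself, $z$ is not known in elementary form, but none of our arguments needs a numerical solution.

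The rest of this section reviews the backgrounds and their supersymmetry conditions. In section 2 we solve for the gauge field and integrate the action. Section 3 establishes the properties of $\Sigma$. In section 4 we construct the pseudoscalar mode and compute its coupling and its norm, and section 5 contains our conclusions. Two appendices supply the estimates.

\subsection{Review of the Baryonic Branch Backgrounds}

We use the one-forms $e_1=d\theta_1$, $e_2=-\sin\theta_1d\phi_1$ and
\be
\epsilon_1+i\epsilon_2=e^{-i\psi}(d\theta_2+i\sin\theta_2d\phi_2)\ ,\qquad
g_5=d\psi+\cos\theta_1d\phi_1+\cos\theta_2d\phi_2\ .
\ee
The form $f(t)g_5$ is smooth at the tip $t=0$ if $f$ is smooth and odd. We also need three $SU(2)\times SU(2)$ invariant $(1,1)$ forms on the deformed conifold,
\begin{gather}
\omega_0=dt\we g_5\ ,\qquad \omega_1=dg_5=e_1\we e_2-\epsilon_1\we\epsilon_2\ ,\nonumber\\
\omega_2=-\coth t\,(e_1\we e_2+\epsilon_1\we\epsilon_2)-\frac{\epsilon_1\we e_2-\epsilon_2\we e_1}{\sinh t}\ .
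\end{gather}
They obey $\omega_1\we\omega_2=0$ and $\omega_2^2=-\omega_1^2$. The product $\omega_0\we\omega_2$ is closed, so for any $f(t)$
\be\label{null}
d(fg_5)\we d(Q\omega_2)=0\ .
\ee
The angular volume form is $\Omega_5=\frac12g_5\we\omega_1^2$, oriented so that $\int\Omega_5=64\pi^3$.

We set $g_sM\alpha'=2$ and $\phi(\infty)=0$, absorbing $g_s$ into the gravitational coupling and the brane tensions. The string frame metric is $e^{2A}dx_{3,1}^2+ds_6^2$, and $h=e^{-4A}$. The metric $ds_6^2$ is Hermitian for the $U$-independent complex structure of the deformed conifold. Its fundamental form $J$ and the NS-NS two-form are \cite{Butti,MM}
\begin{gather}
J=\sin\theta\cos\theta\;\omega\ ,\qquad
B=\cos^2\theta\;\omega-\tfrac12d(Pg_5)=\tfrac12Q\omega_2-\tan\theta\;J\ ,\nonumber\\
\omega=\tfrac12\left[d(Pg_5)+Q\omega_2\right]\ ,\qquad \cos\theta=e^{\phi}\ ,\qquad \tan\theta=Ue^{-2A}\ .\label{JB}
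\end{gather}
With a prime denoting $d/dt$, the functions $P$ and $\phi$ satisfy
\be\label{bps}
\left[e^{2\phi}(P^2-Q^2)\right]'=2e^{2\phi}PP'\ ,\qquad
e^{4\phi}(P^2-Q^2)P'=\frac{\sinh^2t}{3u^3}\ .
\ee
These are equations (2.6) and (2.7) of \cite{MM}, with $c=P$ and $f=(P^2-Q^2)\sinh^2t/P'$. For $U>0$ the functions used in \cite{BDK} are
\be
a=-\frac{P}{P\cosh t+Q\sinh t}\ ,\qquad v=\frac{\sqrt{P^2-Q^2}}{P'}\ ,
\ee
and our $B$ differs from theirs by an exact form. Both $P$ and $\theta$ are odd in $U$. The limit $U\to0$ is the KS solution, with $x^\mu$ normalized so that the deformation parameter is $\varepsilon=4$.

Define $z$ by $z^{2/3}=u^2e^{2\phi}(P^2-Q^2)$, and let
\be
\eta=z-\tau\ ,\qquad \nu=u^2Q^2z^{-2/3}\ .
\ee
Then (\ref{bps}) is equivalent to
\be\label{Pz}
P=\frac{z^{1/3}\dot z}{u}\ ,\qquad e^{-2\phi}=\dot z^2-\nu\ ,\qquad z\ddot z=-\frac{\nu}{3}\ .
\ee
The last equation is (\ref{ode}). This mechanical form of the equations goes back to appendix A of \cite{MM}. Differentiating $e^{-2\phi}=1+U^2h$ gives
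\be
h=\frac18\int_\tau^\infty Q\dot Q\,z^{-2/3}\,d\tau\ .
\ee

In appendix A we show that (\ref{ode}) has a unique solution, and that $\eta/u^2$ is positive and analytic in $u^2$. At large $\tau$,
\begin{align}
\dot\eta/u^2&=\tfrac12\tau^{-2/3}\left(t^2-\tfrac12t+\tfrac58\right)+\tO(\tau^{-4/3})\ ,\nonumber\\
\eta/u^2&=\tfrac32\tau^{1/3}R^2+\tO(1)\ ,\qquad R=\left(t^2-\tfrac72t+\tfrac{47}{8}\right)^{1/2}\ ,\label{uv}\\
h&=\tfrac{3}{32}\tau^{-2/3}\left(t-\tfrac14\right)+\tO(\tau^{-4/3})\ .\nonumber
\end{align}
Here $\tO(\tau^p)$ is a quantity which, like each of its $U$-derivatives, is bounded by a constant times $\tau^p$ times a power of $\log\tau$, locally uniformly in $U$. The derivative $\pU$ is always taken at fixed $t$. Formulae containing $1/u$ are understood at $U=0$ by continuity.

Two consequences of (\ref{JB}) and (\ref{bps}) will be used repeatedly:
\begin{gather}
e^{6A-2\phi}J^3/6=\tfrac83\,d\tau\we\Omega_5\ ,\label{vol}\\
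\Xi\equiv e^{4A-2\phi}J^2/2=2\,d(z^{2/3}g_5)\we\omega_1+4u^2e^{2\phi}P'Q\,\omega_0\we\omega_2\ .
\end{gather}
The first is independent of $U$ and the second is closed. We define the trace of a $(1,1)$ form $\sigma$ by $\sigma\we J^2/2=(\tr\sigma)J^3/6$. It follows that
\be\label{traces}
\tr\pU J=2\pU\phi-6\pU A\ ,\qquad
\tr d(fg_5)=\frac32\,e^{2A}\frac{d}{d\tau}\left(z^{2/3}f\right)\ .
\ee

\subsection{Polyforms and the Supersymmetry Conditions}

Let $\lambda$ act on $p$-forms as $(-1)^{p(p-1)/2}$. For sums of internal forms we use
\be
\la\alpha,\beta\ra=(\alpha\we\lambda\beta)_6\ ,\qquad \star=e^{B}\lambda*e^{-B}\ ,
\ee
where a subscript selects the degree and $*$ is the Hodge star of $ds_6^2$. Thus $\la\alpha,\star\alpha\ra=|e^{-B}\alpha|^2J^3/6$. The NS-NS fields are collected in the pure spinor
\be
\cT=e^{-\phi-i\theta}e^{B+iJ}\ .
\ee
Let $F$ be $e^B$ times the sum of the internal R-R field strengths, so that $dF=0$. Supersymmetry fixes it through \cite{GMPT,MS}
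\be\label{cal}
e^{4A}\star F=d\Pi\ ,\qquad \Pi=e^{4A}\re\cT\ .
\ee
The overall sign of $F$ is a convention. In these backgrounds $F_1=0$, and $*F_3$ is proportional to $H=dB$.

Expanding the exponential with (\ref{JB}) we find
\begin{align}
\re\cT&=e^{-d(Pg_5)/2}\we\left[1+\omega+\Xi/U^2+(2e^{2\phi}-1)e^{2\phi}\omega^3/6\right]\ ,\nonumber\\
e^{2A}\im\cT&=U\,e^{-d(Pg_5)/2}\we\left[-1+\Xi/U^2+e^{4\phi}\omega^3/3\right]\ .\label{ReIm}
\end{align}
Together with (\ref{null}) this gives
\be\label{dT}
d\,\re\cT=\tfrac12\,d(Q\omega_2)\ ,\qquad d\left(e^{2A}\im\cT\right)=0\ .
\ee
Finally, for any complex function $f$ and complex $(1,1)$ form $\sigma$,
\be\label{star}
\star\left[(f+\sigma)\we\cT\right]=i(f+\sigma)\we\cT-(2if+\tr\sigma)\,\cT\ .
\ee
To check this, treat separately the function $f$, the case $\sigma=J$ and the case of traceless $\sigma$, using $*\sigma=-J\we\sigma+(\tr\sigma)J^2/2$.

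\section{Euclidean D5-Brane on the Baryonic Branch}

In this section we solve the first-order equation of \cite{BDK} and evaluate the action. Only one integral survives, and it is the one in (\ref{main}).

\subsection{Solving for the Gauge Field}

The worldvolume field strength is $F_2=d(\xi(t)g_5)$, so $\cF=B+F_2$ is of type $(1,1)$. Define
\be
\Psi=\cT\we e^{F_2}=e^{-\phi-i\theta}e^{\cF+iJ}\ .
\ee
The supersymmetry condition found in \cite{BDK}, which generalizes that of \cite{MMMS}, reads
\be
\tfrac12J^2\we\cF-\tfrac16\cF^3=\cot\theta\left(\tfrac16J^3-\tfrac12J\we\cF^2\right)\ .
\ee
This is the statement $\im\Psi_6=0$. With $X=2\xi-P$, equations (\ref{ReIm}) and (\ref{bps}) give
\begin{align}
e^{2A}\im\Psi_6&=\frac U8\,d\left[-\frac{X^3}{3}+\frac{z^{2/3}X}{u^2}+\frac{2\tau}{3u^3}\right]\we\Omega_5\ ,\qquad
\re\Psi_6=d\cS\we\Omega_5\ ,\label{top}\\
8\cS&=\frac{X^3}{3}+PX^2+\frac{z^{2/3}X}{u^2}+\frac{1}{3u^3}\int_0^\tau\left(2-e^{-2\phi}\right)d\tau\ .\label{Sraw}
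\end{align}
Regularity requires $X(0)=0$, so the bracket in (\ref{top}) vanishes for all $t$. Substituting $X=z^{1/3}(y-1)/u$ we obtain
\be
\xi=\frac{z^{1/3}}{2u}\,(y+\dot\eta)\ ,\qquad y^2(3-y)=\frac{2\eta}{z}\ .
\ee
Since $0<\tau/z<1$ for $U\ne0$, the cubic has three distinct real roots. Two of them are
\be\label{roots}
y_\pm=1-\cos\frac\gamma3\pm\sqrt3\,\sin\frac\gamma3\ ,\qquad \cos\gamma=\frac\tau z\ ,
\ee
where $|\gamma|<\pi/2$ and $\gamma$ has the sign of $U$. They describe $\cA$ and $\cB$ respectively. The third root tends to $3$ at large $t$. Its action grows like $e^{2t}$, and it is discarded as in \cite{BDK}.

\subsection{Integrating the Action}

For a $(1,1)$ form $\cF$, the Dirac-Born-Infeld (DBI) density $e^{-\phi}\sqrt{\det(G+\cF)}$ equals $|\Psi_6|$, which does not vanish for $t>0$. On a solution $\Psi_6$ is real, so $\cS$ is monotonic. The action up to a radial cut-off is therefore $\cN|\cS|$. The prefactor is the product of the tension $\tau_5=(2\pi)^{-5}\alpha'^{-3}g_s^{-1}$, the angular volume $64\pi^3$, and $(g_sM\alpha'/2)^3$. It equals the constant $\cN$ in (\ref{main}).

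The key step is the following consequence of (\ref{Pz}):
\be
e^{-2\phi}=\dot z^2+3z\ddot z=\frac{d}{d\tau}\left(\tau-\eta+3z\dot\eta\right)-2\dot\eta^2\ .
\ee
The first three terms in (\ref{Sraw}) add up to $u^{-3}\left[z(y^3-1)/3+z\dot\eta(y-1)^2\right]$. Combining these two facts,
\be\label{Sexact}
\cS=\frac{z}{8u^3}\left(\frac{y^3}{3}-2y\dot\eta+y^2\dot\eta\right)+\frac{1}{12u^3}\int_0^\tau\dot\eta^2\,d\tau\ .
\ee
This holds at any cut-off.

At large $\tau$, (\ref{uv}) and (\ref{roots}) give $y_\pm/u=\pm\tau^{-1/3}R+\tO(\tau^{-2/3})$. Hence
\be\label{Suv}
\xi_\pm=\pm\frac R2+\tO(\tau^{-1/3})\ ,\qquad
\cS_\pm=\mp\frac{R}{12}\,(t^2+t-2)+\Sigma+\tO(\tau^{-1/3})\ ,
\ee
with $\Sigma$ as in (\ref{main}). The divergent term is independent of $U$ and agrees with that of \cite{BDK}. The two actions are $S_\pm=\mp\cN\cS_\pm$, and therefore
\be
|\zeta|^2=\left|\frac{\la\cA\ra}{\la\cB\ra}\right|=\lim_{t\to\infty}e^{S_--S_+}=e^{2\cN\Sigma}\ .
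\ee
This establishes (\ref{main}). Up to a sign that depends on which root is called $\cA$, $\Sigma$ is the function plotted in \cite{BDK}.

\section{Baryonic Condensates}

We now derive the global properties of $\Sigma$. By appendix A it is real-analytic and odd in $U$. Its slope at the origin is
\be
\Sigma_U(0)=\frac{1}{432}\int_0^\infty\left(\int_\tau^\infty Q^2s^{-5/3}\,ds\right)^2d\tau>0\ ,
\ee
where the inner integral runs over values $s$ of the coordinate $\tau$. This is the slope evaluated numerically as $3.3773$ in \cite{BDK}. For the rest of this section we take $U>0$ and write
\be
T=\int_0^\infty\dot\eta^2\,d\tau=12u^3\Sigma\ .
\ee

\subsection{The Map Between $U$ and $|\zeta|$}

Linearizing (\ref{ode}) leads to the operator
\be
\cL=-\frac{d^2}{d\tau^2}+\frac{5\nu}{9z^2}\ .
\ee
It obeys a maximum principle: if $\cL\rho\ge0$, $\rho(0)=0$ and $\rho=o(\tau)$ at infinity, then $\rho\ge0$. Indeed, on a maximal interval where $\rho<0$ the function is concave and starts from zero. It must then decrease at least linearly, so it can neither return to zero nor be $o(\tau)$.

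Consider the three functions
\be
\rho_1=u\,\partial_u\eta\ ,\qquad \rho_2=\rho_1+3\tau\dot\eta-3\eta\ ,\qquad \rho_3=2\eta-\rho_1\ .
\ee
They vanish at the origin and are $\tO(\tau^{1/3})$. Differentiating (\ref{ode}) in $u$ and in $\tau$ gives
\be\label{Lrho}
\cL\rho_1=\frac{2\nu}{3z}\ ,\qquad
\cL\rho_2=\frac{3\tau\dot Q}{Q}\,\frac{2\nu}{3z}\ ,\qquad
\cL\rho_3=\frac{5\eta}{3z}\,\frac{2\nu}{3z}\ .
\ee
All three sources are positive. Each $\rho_i$ is therefore non-negative and not identically zero.

Since $\int\tau\dot\eta\ddot\eta\,d\tau=-T/2$, the integrals $2\int\dot\eta\dot\rho_i\,d\tau$ equal $u\partial_uT$, $u\partial_uT-3T$ and $4T-u\partial_uT$ respectively. Integrating by parts and using $\ddot\eta=-\nu/3z$, we get
\be\label{three}
\frac{1}{18u^3}\int_0^\infty\frac{\nu\rho_i}{z}\,d\tau=
\begin{cases}3\Sigma+U\Sigma_U\ ,&i=1\ ,\\ U\Sigma_U\ ,&i=2\ ,\\ \Sigma-U\Sigma_U\ ,&i=3\ .\end{cases}
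\ee
So $\Sigma$ is strictly increasing and $\Sigma/U$ is strictly decreasing. For all $U\neq0$,
\be\label{ineq}
0<\Sigma_U<\frac{\Sigma}{U}<\Sigma_U(0)\ .
\ee
In section 3.3 we will see that $\Sigma$ is unbounded. Hence every value of $|\zeta|$ is realized by exactly one member of the family of backgrounds.

\subsection{Relation to the Warped Volume}

By (\ref{vol}), the warped volume $\int e^{2A-2\phi}J^3/6$ is proportional to $\int h\,d\tau$. It diverges, but (\ref{uv}) shows that its change along the branch is finite. We define
\be
\cK=8\int_0^\infty(h_0-h)\,d\tau\ ,\qquad
I=u^2\int_0^\infty Q^2\left(z^{-2/3}-\tau^{-2/3}\right)d\tau\ .
\ee
From (\ref{Pz}),
\be
16u^2h=e^{-2\phi}-1=\frac{d}{d\tau}(2z\dot\eta)-\dot\eta^2-\frac\nu3\ .
\ee
Divide by $u^2$, subtract the same equation at $u=0$, and integrate. The boundary terms cancel up to $\tO(\tau^{-1/3})$, which leaves
\be\label{KT}
\cK=\frac{3T+I}{6u^2}=U\Sigma+\frac{T+I}{6u^2}\ .
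\ee
Next, the case $i=1$ of (\ref{three}) gives
\be
u\partial_uI=2I-\frac23\int_0^\infty\frac{\nu\rho_1}{z}\,d\tau=2I-u\partial_uT\ .
\ee
Therefore $u\partial_u\cK=(u\partial_uT-3T)/3u^2$, which is the same as
\be\label{legendre}
d\cK=U\,d\Sigma\ .
\ee
In section 4.4 we will identify $\cK$ with the K\"ahler potential.

\subsection{Large $U$ and the Dimension of the Baryon Operator}

For large $U$, let $\ell$ be the larger solution of
\be\label{ell}
\ell=\frac32\log\frac{3U\ell}{2}-1\ .
\ee
In appendix B we prove that
\be\label{largeU}
\Sigma=\frac{\ell^3}{12}+O(\ell)\ ,\qquad
U\Sigma_U=\frac38\,\ell^2+O(\ell)\ ,\qquad
\cK=\frac38\,U\ell^2+O(U\ell)\ .
\ee
The leading growth $(\log U)^3$ is what the large $U$ geometry of \cite{MM} leads one to expect, and we claim no novelty for it. The first formula also fixes all corrections to $\Sigma$ that grow faster than $\log U$.

The second formula has a simple interpretation. The dimension of the baryon at the scale corresponding to $t$ is $\Delta(t)\simeq3g_s^2M^3t^2/16\pi^2$ \cite{BDK}. Thus
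\be
\frac{d\log|\zeta|}{d\log U}=\frac{\Delta(\ell)}{2}\left(1+O(1/\ell)\right)\ .
\ee
This is how an operator of dimension $\Delta$ should scale when the dominant scale is set by an expectation value of dimension two.

\section{The Pseudoscalar Mode on the Baryonic Branch}

We now turn to the phase of $\zeta$. At $U=0$ the Goldstone mode involves only R-R fields \cite{GHK}. For $U\neq0$ it mixes with an off-diagonal component of the metric. Similar metric compensators occur for the axions of conformally Calabi-Yau compactifications \cite{FR}.

\subsection{The Linearized Equations}

Let $a(x)$ be a four-dimensional field with $d*_4da=0$. We take $V=f_1(t)g_5$, and let $\alpha$ be a closed polyform built from the $\omega_i$ with $t$-dependent coefficients. Our ansatz is
\be\label{ansatz}
\delta(ds^2)=2e^{2A}\,da\;V\ ,\qquad \delta F=da\we\alpha\ ,\qquad \delta B=\delta\phi=0\ .
\ee
It is completed by the R-R components proportional to $*_4da$ that ten-dimensional self-duality requires.

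First let $a=x^3$. The configuration then has three-dimensional Poincar\'e symmetry. Its field equations follow by extremizing the potential energy on the remaining seven dimensions, subject to the Bianchi identities. The R-R contribution is one half of the squared magnetic field strengths (see \cite{LMMT} for the four-dimensional version). The reflection of $x^3$ is a symmetry of this functional and of the background. At linear order we therefore need only vary the fields with one index along $x^3$, namely $\alpha$, $V$ and $B_{3m}$.

Write the metric in the Kaluza-Klein form $e^{2A}(dx^3+V)^2+ds_6^2$, and the flux as
\be
F+dx^3\we\alpha=(F-V\we\alpha)+(dx^3+V)\we\alpha\ .
\ee
Using (\ref{cal}), the second-order energy density is $\mathcal E/2\kappa^2$, where $2\kappa^2=(2\pi)^7\alpha'^4g_s^2$ and
\be\label{energy}
\mathcal E=\int\left[\tfrac12e^{2A}\la\alpha,\star\alpha\ra-\la V\we\alpha,d\Pi\ra+\tfrac12e^{6A-2\phi}\,dV\we*dV\right]\ .
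\ee
Up to the exterior derivative of $V\we(\alpha\we\lambda\Pi)_4$, the middle term equals
\be
\la\alpha,dV\we\Pi\ra=-dV\we(\alpha\we\lambda\Pi)_4\ .
\ee
Varying $\alpha$ by an exact form, and varying $V$, we obtain
\begin{gather}
d\beta=0\ ,\qquad \beta\equiv e^{2A}\star\alpha+dV\we\Pi\ ,\label{eqRR}\\
d\left[e^{6A-2\phi}*dV-(\alpha\we\lambda\Pi)_4\right]=0\ .\label{eqV}
\end{gather}
The zero-form $\beta_0$ is, up to a conventional sign, the coefficient of $*_4da$ in $\delta F_3$.

We must also check that the energy is stationary under $\delta B=dx^3\we b$. By symmetry it is enough to consider invariant one-forms $b$, which are $t$-dependent multiples of $dt$ and $g_5$. The first case is a gauge transformation combined with an exact variation of $\alpha$, so it is covered by (\ref{eqRR}). In the second case the terms linear in $b$ are proportional to
\be
\la b\we F,\star\alpha\ra\ ,\qquad \la V\we b\we F,\star F\ra\ ,\qquad V\we db\we*H\ .
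\ee
The background fluxes \cite{Butti,BDK} have $F_1=0$, an internal five-form proportional to $\Omega_5$, and
\be
g_5\we F_3\ \propto\ \omega_0\we(\epsilon_1\we e_1+\epsilon_2\we e_2)\ .
\ee
The last form has vanishing product with every $\omega_i$. Since $V\we b=0$ and $*H\propto F_3$, all three terms vanish.

Lorentz covariance extends this analysis to any constant $da$. For general $a$, the new terms in the field equations contain further derivatives of $\partial_\mu a$. By their index structure they vanish when $d*_4da=0$, with one exception. The Einstein equation with two Minkowski indices contains a term proportional to $\partial_\mu\partial_\nu a\;d(e^{4A-2\phi}*V)$. This vanishes too, because $*g_5$ is a function of $t$ times $dt\we\omega_1^2$. Thus $d\alpha=0$, (\ref{eqRR}) and (\ref{eqV}) imply all the linearized type IIB equations.

\subsection{Solving for the Mode}

Supersymmetry pairs the R-R potentials with $\re\cT$ \cite{KM,Martucci}. This suggests that $\alpha$ is $\pU\re\cT$ up to compensating terms. We introduce a second one-form $W=f_2(t)g_5$ and set
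\be\label{mode}
\alpha=\re\Phi\ ,\qquad \Phi=\pU\cT+\left(dW+ie^{2A}dV\right)\we\cT\ .
\ee
Explicitly,
\be\label{alpha}
\alpha=\pU\re\cT+dW\we\re\cT-dV\we e^{2A}\im\cT\ .
\ee
Each term is closed by (\ref{null}) and (\ref{dT}), since $Q\omega_2$ does not depend on $U$.

We fix the compensators by requiring
\be\label{comp}
e^{2A}\,\tr dV=4\,\pU A\ ,\qquad \tr(\pU B+dW)=-2\,\pU\theta\ .
\ee
From (\ref{JB}) we have $\pU B=-\pU(\tan\theta\,J)$ and $\pU\phi=-\tan\theta\,\pU\theta$. With (\ref{traces}), the second condition becomes
\be
\tr dW=\pU\tan\theta-6\tan\theta\,\pU A=e^{2A}\left(h+2U\pU h\right)\ .
\ee
Both conditions can now be integrated by (\ref{traces}):
\be\label{f12}
f_1=-\frac{2}{3z^{2/3}}\int_0^\tau\pU h\,d\tau\ ,\qquad
f_2=\frac{2}{3z^{2/3}}\int_0^\tau\left(h+2U\pU h\right)d\tau\ .
\ee
These are smooth odd functions of $t$, so the mode is regular at the tip.

To verify (\ref{eqRR}), write $\Phi=(f+\sigma)\we\cT$ with
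\be
f=-\pU\phi-i\pU\theta\ ,\qquad \sigma=\pU B+dW+i\left(\pU J+e^{2A}dV\right)\ .
\ee
Equations (\ref{traces}) and (\ref{comp}) give $2if+\tr\sigma=-2i\pU A$. Then (\ref{star}) becomes $\star\Phi=i\Phi+2i(\pU A)\cT$. Its real part, multiplied by $e^{2A}$, is
\be\label{beta}
\beta=-\pU\left(e^{2A}\im\cT\right)-dW\we e^{2A}\im\cT\ .
\ee
This is closed by (\ref{dT}).

To verify (\ref{eqV}), note that
\be
\Phi\we\lambda\re\cT=\tfrac12e^{-2\phi}(f+\sigma)\we\left(e^{-2i\theta}+e^{2iJ}\right)\ .
\ee
The real part of its four-form component gives
\be
(\alpha\we\lambda\Pi)_4=-\pU\Xi+4(\pU A)\,\Xi-e^{6A-2\phi}J\we dV\ .
\ee
On the other hand, $dV$ is of type $(1,1)$, so (\ref{comp}) implies
\be
e^{6A-2\phi}*dV=4(\pU A)\,\Xi-e^{6A-2\phi}J\we dV\ .
\ee
Subtracting, we find
\be\label{Vsol}
e^{6A-2\phi}*dV-(\alpha\we\lambda\Pi)_4=\pU\Xi\ ,
\ee
which is closed. Hence (\ref{ansatz}), (\ref{mode}) and (\ref{f12}) solve the linearized equations for every $U$.

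By (\ref{ReIm}), $\alpha_0=0$, $\alpha_2=dW+U\,dV$ and $\beta_0=1$. So $C_0$ is not excited, and the purely four-dimensional part of $\delta F_3$ is $*_4da$ all along the branch. At $U=0$ we have $f_1=0$ and $f_2=\frac23\tau^{-2/3}\int_0^\tau h_0\,d\tau$. This is the profile found in \cite{GHK}, written for $\varepsilon=4$.

\subsection{Chern-Simons Action and the Phase of the Condensate}

As in \cite{BDK}, we compare the Chern-Simons actions of two D5-branes at different points of Minkowski space. Their difference is the integral of $i\tau_5\,\delta F\we e^{F_2}$ over the internal space times a line joining the two points. It equals $i\tau_5\,\Delta a\int\alpha\we e^{F_2}$. From (\ref{alpha}),
\be\label{CS}
\left(\alpha\we e^{F_2}\right)_6=\pU\re\Psi_6+d\left[(f_2-\pU\xi)g_5\right]\we\re\Psi_4-dV\we e^{2A}\im\Psi_4\ .
\ee
The four-forms $\re\Psi_4$ and $e^{2A}\im\Psi_4$ are closed by (\ref{null}) and (\ref{dT}). The last two terms therefore reduce to boundary terms.

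To estimate them, pull the forms back to a surface of large constant $t$ and take components in the basis $e_i,\epsilon_i,g_5$. By (\ref{JB}), (\ref{uv}) and (\ref{Suv}), the quantities $A$, $\phi$, $\theta$, $B$, $J$, $UP$ and $\xi_\pm$ differ from their KS values by $\tO(\tau^{-1/3})$. Also $\Psi=\tO(1)$ and $e^{2A}=\tO(\tau^{1/3})$. Equations (\ref{f12}), (\ref{mode}) and (\ref{beta}) then give
\be\label{fall}
f_1=\tO(\tau^{-2/3})\ ,\qquad f_2=\tO(\tau^{-1/3})\ ,\qquad \alpha=\tO(\tau^{-1/3})\ ,\qquad \beta=\tO(1)\ .
\ee
Both boundary terms in (\ref{CS}) are thus $\tO(\tau^{-1/3})$. The first term integrates to $64\pi^3\pU\cS_\pm$. By (\ref{Suv}), for either root,
\be\label{CSint}
\int\alpha\we e^{F_2}=64\pi^3\,\Sigma_U\ .
\ee

A supersymmetric brane is oriented so that $\re\Psi_6$ is positive. By (\ref{Suv}) the branes for $\cA$ and $\cB$ then have opposite orientations. The DBI action is unchanged at first order in the mode. Choosing the sign of $a$ suitably, and including a displacement $\delta U$ along the branch, we arrive at
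\be\label{CR}
\delta\log\la\cA\ra=-\delta\log\la\cB\ra=\cN\,\Sigma_U\,(\delta U+ia)\ .
\ee
The mode changes the phase of $\zeta$ and preserves $\la\cA\ra\la\cB\ra$, as the Goldstone boson must. By (\ref{ineq}) its coupling never vanishes.

\subsection{Baryon Number and the K\"ahler Potential}

The phase shift per unit $a$ in (\ref{CR}) depends on $U$. This ratio is not yet a charge, because $a$ is normalized through $\delta F_3$ and is not the symmetry angle. To find the charge we need the kinetic term of $a$, which is given by the value of (\ref{energy}) on the solution.

The boundary term $V\we(\alpha\we\lambda\Pi)_4$ is $\tO(\tau^{-1/3})$. Using the definition of $\beta$ and (\ref{Vsol}),
\be
\mathcal E=\frac12\int\la\alpha,\beta\ra+\frac12\int dV\we\pU\Xi\ .
\ee
The second integrand is $4\,d(f_1\pU z^{2/3})\we\Omega_5$, and it integrates to zero. For the first, let $\hat\alpha=\alpha\we e^{F_2}$ and $\hat\beta=\beta\we e^{F_2}$, with $F_2$ the field strength on either brane. Both forms are closed, and
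\be
\la\alpha,\beta\ra=\la\hat\alpha,\hat\beta\ra=\hat\alpha_6-\hat\alpha_4\we\hat\beta_2+\hat\alpha_2\we\hat\beta_4\ .
\ee
Here
\be
\hat\alpha_2=d\left[(f_2+Uf_1)g_5\right]\ ,\qquad
\hat\beta_2=d\left[\left(\xi+Uf_2-\tfrac12\pU(UP)\right)g_5\right]\ .
\ee
So the last two terms are exact, and by (\ref{fall}) their boundary values are $\tO(\tau^{-1/3})$. With (\ref{CSint}) we get $\mathcal E=32\pi^3\Sigma_U$. The mode is normalizable, and its four-dimensional Lagrangian is
\be\label{mu}
L_4=-\frac{\mu^2}{4}\,\Sigma_U\,(\partial a)^2\ ,\qquad
\mu^2=\frac{64\pi^3}{\kappa^2}\ \longrightarrow\ \frac{M^2(\varepsilon/4)^{4/3}}{4\pi^4\alpha'^2}\ .
\ee
In the last expression we restored the factor $(g_sM\alpha'/2)^2(\varepsilon/4)^{4/3}$ that had been set to one.

In terms of $\vartheta=\arg\zeta=\cN\Sigma_Ua$, the Lagrangian is $-\frac12f_a^2(\partial\vartheta)^2$, with $f_a$ as in (\ref{main2}). The Noether current under which $\cA$ and $\cB$ have charges $\pm1$ is
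\be
j_\mu=f_a^2\,\partial_\mu\vartheta=\frac{1}{2\kappa^2\tau_5}\,\partial_\mu a=\frac{\tau_1}{2\pi}\,\partial_\mu a\ ,
\ee
where $\tau_1=1/(2\pi\alpha'g_s)$ is the D1-brane tension. The factor $\Sigma_U$ has cancelled. Thus, measured by the fixed current $(\tau_1/2\pi)*_4\delta F_3$, the baryon numbers are $\pm1$ at every point of the branch. This completes the test proposed in \cite{BDK}.

Since $\log\zeta=\cN\Sigma+i\vartheta$ is a chiral field, a $U(1)_B$ invariant K\"ahler potential must satisfy
\be
\frac14\,\frac{d^2K}{d(\cN\Sigma)^2}=\frac{f_a^2}{2}\ ,\qquad\text{that is,}\qquad
\frac{d^2K}{d\Sigma^2}=\mu^2\,\frac{dU}{d\Sigma}\ .
\ee
By (\ref{legendre}) the solution is $K=\mu^2\cK$, up to a K\"ahler transformation. This establishes (\ref{main2}), and shows that $U$ is proportional to the moment map of $U(1)_B$. The bosonic Lagrangian is
\be
L_4=-\frac{\mu^2}{4}\left[\Sigma_U\,(\partial U)^2+\frac{(\partial\vartheta)^2}{\cN^2\,\Sigma_U}\right]\ .
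\ee
By (\ref{ineq}), the moduli space is a smooth cylinder whose circumference has its unique minimum at the KS point. By (\ref{largeU}), both ends lie at infinite distance in this metric, and $f_a^2\simeq4\mu^2U/3\cN^2\ell^2$ at large $U$.

There is an independent check. For compact vacua it was argued in \cite{KM,Martucci} that $M_P^2e^{-K/3M_P^2}$ is the warped volume $\kappa^{-2}\int e^{2A-2\phi}J^3/6$. In the rigid limit, $K$ should therefore be $-3$ times the change in that quantity. By (\ref{vol}) this is
\be
\frac{3}{\kappa^2}\cdot\frac83\cdot64\pi^3\int_0^\infty(h_0-h)\,d\tau=\mu^2\cK\ .
\ee
It agrees with our result, including the normalization.

\section{Conclusions}

Four quantities on the baryonic branch are governed by the single function $\Sigma(U)$ in (\ref{main}). The DBI action gives $\Sigma$ itself. The Chern-Simons coupling and the norm of the Goldstone mode each give $\Sigma_U$, and the warped volume gives $\int U\,d\Sigma$. Each was computed separately from the ten-dimensional fields, and they are related in the way that four-dimensional supersymmetry and charge quantization require. This is strong evidence that the finite part of the action isolated in \cite{BDK} is the real part of the holomorphic coordinate on the branch.

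We have also proved that $U$ and $|\zeta|$ are in one-to-one correspondence, and found their relation far along the branch. We have not considered $\alpha'$ corrections, which become important at large $U$ if $g_sM$ is held fixed \cite{Butti,DKS}, or the one-loop determinant on the D5-brane.

\appendix

\section{Appendix: Dependence of the Background on $U$}

Existence of the backgrounds was proved in \cite{FGF}, using a parameter defined at the tip. We need analytic dependence on $U$ and estimates that can be differentiated in $U$, so we give a short separate argument.

Put $z=\tau(1+u^2\chi)$. Then (\ref{ode}) is solved by any non-negative solution of
\be\label{inteq}
\chi(\tau)=\frac13\int_0^\infty\min(1,s/\tau)\,Q^2s^{-5/3}\left(1+u^2\chi(s)\right)^{-5/3}ds\ .
\ee
The weight $Q^2s^{-5/3}$ is integrable, since it behaves as $s^{-1/3}$ at zero and as $s^{-5/3}\log^2s$ at infinity. We work in the space of continuous functions on $[0,\infty)$ that vanish at infinity.

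Let $\chi_0$ be the right-hand side at $u=0$. The right-hand side maps non-negative functions continuously to functions with $0<\chi\le\chi_0$ and $|\dot\chi|\le|\dot\chi_0|$. These form a precompact set, so Schauder's theorem gives a solution. The difference of two solutions of (\ref{ode}) vanishes at the origin, is $o(\tau)$, and is concave wherever it is negative. The argument of section 3.1 then gives uniqueness.

The linearization of (\ref{inteq}) is the identity plus a compact operator. It is injective by the maximum principle for $\cL$, and hence invertible. The analytic implicit function theorem shows that $\chi$ is analytic in $u^2$, including at $u=0$. The same then holds for
\be\label{etadot}
\frac{\dot\eta}{u^2}=\frac13\int_\tau^\infty Q^2s^{-5/3}(1+u^2\chi)^{-5/3}ds
\ee
as an element of $L^2(0,\infty)$, and therefore for $\Sigma/U$.

Since $\chi$ and its $u$-derivatives are bounded, (\ref{inteq}) gives $\chi=\tO(\tau^{-2/3})$. Dropping $\chi$ in (\ref{etadot}), or in the integral for $h$, therefore causes an error $\tO(\tau^{-4/3})$. The remaining integrals are elementary once we insert $Q=t-1+O(te^{-2t})$ and $\tau=e^{2t}/8+O(t)$. This yields (\ref{uv}).

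Near the tip, (\ref{inteq}) expresses $\chi(t)-\chi(0)$ as a Volterra integral. Its kernel is $\frac13[\tau(t')/\tau(t)-1]$ times $Q^2\tau^{-5/3}\sinh^2t'$, and the latter factor is odd and analytic in $t'$. Picard iteration on a small disc shows that $\chi$ is an even analytic function of $t$. This gives the smoothness at the tip used in the main text.

\section{Appendix: The Condensate at Large $U$}

Here we prove (\ref{largeU}). With $\ell$ defined by (\ref{ell}), rescale
\be
\tau=(u\ell)^3x\ ,\qquad z=(u\ell)^3Z(x)\ ,\qquad Q=\ell\,q(x)\ ,\qquad L=\log(x/27)\ .
\ee
In this appendix a prime denotes $d/dx$, $\|\cdot\|$ is the norm of $L^2(dx)$, and $C$ stands for constants independent of $\ell$. We have
\be
Z''=-\tfrac13q^2Z^{-5/3}\ ,\qquad 12\Sigma=\ell^3\,\|Z'-1\|^2\ .
\ee
At large $\tau$, both $Q-\frac12\log8\tau+1$ and $\tau\dot Q-\frac12$ are $O(\tau^{-1}\log\tau)$. By (\ref{ell}), $8\tau=e^{2\ell+2+L}$. Hence $Q=\ell+L/2+O(\ell e^{-\ell})$ for $L\ge-\ell$, while $0\le q\le1$ for $L<-\ell$. It follows that, uniformly in $x$,
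\be\label{q}
q^2=1+\frac L\ell+O\!\left(\frac{1+L^2}{\ell^2}\right)\ .
\ee

For $q=1$ the solution is given parametrically by
\be
x=w^2(w+3)\ ,\qquad Z_0=\left[w(w+2)\right]^{3/2}\ ,\qquad w\ge0\ .
\ee
Using $Z_0^{-2/3}dx=3\,dw$ and $x^{1/3}=w+1+O(1/w)$, elementary integration gives
\be\label{ints}
\|Z_0'-1\|^2=1\ ,\quad
\int_0^\infty\!\left(Z_0^{-2/3}-x^{-2/3}\right)dx=-3\ ,\quad
\int_0^\infty\!L\left(Z_0^{-2/3}-x^{-2/3}\right)dx=9\ .
\ee

\paragraph{Leading order.}
The difference $D=Z-Z_0$ satisfies
\be
-D''+\tfrac13q^2\left(Z_0^{-5/3}-Z^{-5/3}\right)=\tfrac13(q^2-1)Z_0^{-5/3}\ .
\ee
Multiply by $D$ and integrate. The boundary terms vanish, and the second term on the left is non-negative. The function $x(1+L^2)Z_0^{-5/3}$ is square integrable. By (\ref{q}) and Hardy's inequality $\|D/x\|\le2\|D'\|$,
\be\label{hardy}
\|D'\|^2\le\frac13\int_0^\infty|q^2-1|\,Z_0^{-5/3}|D|\,dx\le\frac C\ell\,\|D'\|\ .
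\ee
Thus $\|D'\|=O(1/\ell)$, the middle integral is $O(\ell^{-2})$, and $12\Sigma=\ell^3+O(\ell^2)$.

\paragraph{The derivative.}
Introduce the positive measure $dm=\nu\rho_1\,d\tau/(18u^3z)$. Equations (\ref{Lrho}) and (\ref{three}), together with $\int\rho_2\cL\rho_1\,d\tau=\int\rho_1\cL\rho_2\,d\tau$, give
\be\label{meas}
3\Sigma+U\Sigma_U=\int dm\ ,\qquad U\Sigma_U=\int\frac{3\tau\dot Q}{Q}\,dm\ .
\ee
Since $\rho_3\ge0$ we have $\rho_1\le2\eta$, and so $3\ell^{-3}dm\le-Z''(Z-x)\,dx$. For $x_0\le1$, integration by parts bounds the integral of the right-hand side over $(0,x_0)$ by
\be
\int_0^{x_0}(Z'-1)^2dx\le C\left(x_0^{1/2}+\ell^{-2}\right)\ .
\ee
For $x\ge1$ its density is at most $C(1+L^2)x^{-7/6}$, because $0\le Z-x\le x^{1/2}\|Z'-1\|$. For every $r\ge0$ we therefore have
\be
m\{|L|>r\}\le C\ell^3\left(e^{-r/7}+\ell^{-2}\right)\ .
\ee
In particular $m\{|L|>\ell\}=O(\ell)$, and $\int_{|L|\le\ell}(1+|L|)\,dm=O(\ell^3)$.

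The function $3\tau\dot Q/Q$ is bounded, and for $|L|\le\ell$ it equals $3/(2\ell)+O((1+|L|)/\ell^2)$. So (\ref{meas}) gives
\be
U\Sigma_U=\frac{3}{2\ell}\left(3\Sigma+U\Sigma_U\right)+O(\ell)\ .
\ee
With $12\Sigma=\ell^3+O(\ell^2)$, this proves the second formula in (\ref{largeU}). The third follows by integrating (\ref{legendre}), since $U\,d\ell/dU$ is bounded at large $U$.

\paragraph{The next order.}
We have $T+I=(u\ell)^3\,\mathcal W[Z]$, where
\be
\mathcal W[Z]=\int_0^\infty\left[(Z'-1)^2+q^2\left(Z^{-2/3}-x^{-2/3}\right)\right]dx\ .
\ee
This functional is convex and is stationary at $Z$. Hence
\be
0\le\mathcal W[Z_0]-\mathcal W[Z]\le\frac23\int_0^\infty(q^2-1)Z_0^{-5/3}D\,dx=O(\ell^{-2})\ ,
\ee
where the last step uses (\ref{hardy}). Equations (\ref{q}) and (\ref{ints}) give $\mathcal W[Z_0]=-2+9/\ell+O(\ell^{-2})$. Finally, by (\ref{KT}),
\be
\Sigma=\frac{\cK}{U}-\frac{\ell^3}{24}\,\mathcal W[Z]
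=\frac38\ell^2+\frac{\ell^3}{12}-\frac38\ell^2+O(\ell)=\frac{\ell^3}{12}+O(\ell)\ .
\ee

\end{document}
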